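\documentclass{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{thm-restate}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SD}{\textsc{Scattered Deletion}}
\newcommand{\VCSP}{\textsc{VCSP}}
\newcommand{\var}{\mathrm{var}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}

\title{Polynomial Kernels for Deletion to Scattered Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph lies in the scattered class of $\Pi_1,\dots,\Pi_d$ if each of its
connected components lies in some $\Pi_i$. Polynomial kernels for vertex
deletion to such classes have so far been obtained for particular pairs of
classes. We give a randomized polynomial kernel for every fixed number of
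classes, where each class may be defined by finitely many connected forbidden
induced subgraphs, or be the class of forests, or the class of bipartite
graphs. This answers the connected case of a question of Jacob, de Kroon,
Majumdar and Raman. We leave open the case of arbitrary disconnected forbidden
subgraphs, and show that it contains Vertex Multiway Cut. We also consider
backdoors into scattered classes of Valued CSP. Their detection has a
randomized polynomial compression if each component keeps one language under
all assignments. Without this requirement it has no polynomial compression
unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hard problems can be solved one connected component at a time. An instance
of such a problem is easy as soon as each component belongs to some tractable
class, even if different components need different algorithms. Ganian,
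Ramanujan and Szeider~\cite{GRS17,GRS16} called the resulting classes
\emph{scattered} and studied backdoors into them for CSP and Valued CSP (VCSP).
For graph classes $\Pi_1,\dots,\Pi_d$, the scattered class
$\Pi_1\oplus\dots\oplus\Pi_d$ consists of the graphs in which every component
belongs to some $\Pi_i$. The problem \textsc{$(\Pi_1,\dots,\Pi_d)$-Deletion}
asks whether a graph can be brought into this class by deleting at most $k$
vertices. It is both a hitting problem and a cut problem, since a solution may
destroy an obstruction to one class or separate it from the obstructions to
another.

Jacob, de Kroon, Majumdar and Raman~\cite{JKMR23} proved that this problem is
fixed-parameter tractable when each $\Pi_i$ has a finite set of forbidden
induced subgraphs, and they asked whether it has a \emph{polynomial kernel}.
Kernels have since been found for cliques or trees~\cite{JMZ24,Kumabe25} and
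for proper interval graphs or trees~\cite{JKM26}. Jacob, Kumar and
Majumdar~\cite{JKM26} posed the problem of designing polynomial kernels for
three or more classes, each of which has a polynomial kernel on its own.

Our main result is a randomized polynomial kernel for any fixed number of
classes, each chosen freely from the following list: the classes with finitely
many connected forbidden induced subgraphs, the forests, and the bipartite
graphs. A finite forbidden set may also contain disconnected graphs, provided
that one of its members is a disjoint union of paths. The list thus includes
cliques, split graphs, threshold graphs, cographs, claw-free graphs, line
graphs and graphs of bounded degree. We do not cover arbitrary disconnected
forbidden subgraphs. We show that forbidding two disjoint triangles already
encodes \textsc{Vertex Multiway Cut}, for which the best published kernel is
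quasi-polynomial~\cite{ESW26}.

Our second result concerns the setting in which scattered classes were
introduced. Call a backdoor \emph{uniform} if the language of each component
does not depend on the assignment to the backdoor. We obtain a randomized
polynomial compression for detecting uniform backdoors into scattered classes
of (possibly infinite) valued languages of bounded arity. For the general
backdoors of~\cite{GRS17,GRS16} we rule out a polynomial compression, already
for two Boolean languages, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Our method resembles the way in which Ganian \emph{et al.}~\cite{GRS16} handle
infinite languages. They give each constraint a \emph{type}, which records how
it behaves towards each of the classes when a few variables are removed. The
number of types is bounded in the parameter, and one cost function per type
suffices for backdoor detection. For a kernel the types must also record how
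the graph can be cut, and only polynomially many representatives may survive.
We let the type of a vertex be a vector in a space of small
dimension, and we keep a few bases of the span of all types. This first phase
yields a small vertex set that contains a solution. In the second phase we
replace the rest of the graph by a short description. As in~\cite{GRS16}, the
new instance is equivalent to the old one only as regards deletion sets.

\subsection*{Related Work}
Backdoors go back to Williams \emph{et al.}~\cite{WGS03}. The fixed-parameter
tractability of their detection for scattered classes was shown
in~\cite{GRS17} for CSP and in~\cite{GRS16} for VCSP. For graphs, the algorithm
of~\cite{JKMR23} was followed by faster ones for certain pairs of
classes~\cite{JMR23}. Jansen \emph{et al.}~\cite{JKW23} achieved running time
$2^{O(k)}n^{O(1)}$ for all finite forbidden sets by enumerating maximal
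subgraphs that lie in one class and have few neighbors. Our kernel is much
larger than the quadratic one of Kumabe~\cite{Kumabe25} for cliques or trees,
and it does not cover proper interval graphs.

The closest work in terms of technique is that of Kratsch and
Wahlstr\"om~\cite{KW20}. They used gammoids and the representative sets of
Lov\'asz~\cite{Lovasz77} and Marx~\cite{Marx09} to obtain a kernel for
\textsc{Vertex Multiway Cut} with a constant number of terminals. Our marking
argument, with its sink copies and tensor products, is theirs. It needs a small
set of sources, whereas our input has no terminals and may contain arbitrarily
many disjoint obstructions to each class. The new step is to give every class
its own, possibly very large, set of sources, of which only few touch the
components that a solution assigns to that class. To construct these sets we
adapt the sunflower kernel for \textsc{Hitting Set} (see~\cite{Cygan15}), the
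vertex splitting of Reed \emph{et al.}~\cite{RSV04}, the degree reduction of
Thomass\'e~\cite{Thomasse10}, and the rounding scheme of C\u{a}linescu
\emph{et al.}~\cite{CKR05}. We remove logarithmic factors from the kernel size
by a case distinction like the one in~\cite{KW14}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs and Properties}
Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices, and
$1\le k\le n$. For $C\subseteq V$, we write $N(C)$ for the set of vertices
outside $C$ that have a neighbor in $C$ in the graph $G$. We identify
components with their vertex sets, and call a nonempty set connected if it
induces a connected graph. We will often use that a connected set which meets
$C$ and avoids $N(C)$ is contained in $C$.

The positive integers $d$ and $h$ are constants. It is convenient to describe a
class by the subsets of $V$ that it accepts.

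\begin{definition}
A \emph{property} of $G$ is a family $\cP$ of subsets of $V$ of one of three
kinds.
\begin{enumerate}
\item An \emph{obstruction property} is given by a list $\cO$ of connected sets
of size at most $h$. It consists of the sets that contain no member of $\cO$.
\item The \emph{forest property} consists of the sets that induce a forest.
\item The \emph{bipartite property} consists of the sets that induce a
bipartite graph.
\end{enumerate}
\end{definition}

Every property is closed under subsets, and it contains a set $R$ if and only
if it contains all components of $G[R]$. An instance of \SD{} consists of $G$,
$k$ and properties $\cP_1,\dots,\cP_d$. A \emph{solution} is a set $X$ of at
most $k$ vertices such that every component of $G-X$ belongs to some $\cP_i$.

Call a graph class \emph{admissible} if it is the class of forests, or the
class of bipartite graphs, or is defined by a finite set $\cF$ of nonempty
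forbidden induced subgraphs in which all members are connected or some member
is a disjoint union of paths.

\begin{observation}\label{obs:admissible}
For every admissible class $\Pi$ there is an $h$ such that, given $G$, one can
compute in polynomial time a property that contains a connected set $C$ if and
only if $G[C]\in\Pi$.
\end{observation}

\begin{proof}
This is immediate unless we are in the last case, where some member of $\cF$ is
an induced subgraph of a path, say on $t$ vertices. Let $a$ be the largest
order of a graph in $\cF$, and let $\cO$ list the connected sets of size at
most $h=at$ that induce a graph outside $\Pi$. Let $C$ be connected with
$G[C]\notin\Pi$. If $G[C]$ has an induced path on $t$ vertices, this path is in
$\cO$. Otherwise all shortest paths in $G[C]$ have fewer than $t$ vertices, so
a forbidden subgraph of $G[C]$ extends to a member of $\cO$ inside $C$.
Conversely, no set that contains a member of $\cO$ induces a graph in $\Pi$.
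\qed
\end{proof}

\subsection{Sunflowers, Cycles and Gammoids}
A \emph{sunflower} is a family of sets in which any two members have the same
intersection, called the core. We use three known results.

\begin{fact}[\cite{ER60}, see \cite{Cygan15}]\label{fact:sunflower}
Every family of more than $s!\,(p-1)^s$ distinct sets of size $s$ contains a
sunflower with $p$ members, and one can be found in polynomial time.
\end{fact}

\begin{fact}[\cite{Gallai61}, see \cite{Thomasse10}]\label{fact:gallai}
Given a graph, a vertex $b$ and an integer $k$, one can find in polynomial time
either $k+1$ cycles that pairwise intersect exactly in $b$, or a set of at most
$2k$ vertices other than $b$ that meets every cycle through $b$.
\end{fact}

Consider a digraph in which some nodes are designated as \emph{sources}. The
\emph{rank} of a node set $I$ is the maximum number of disjoint paths from the
sources to $I$, where paths of length zero are allowed. By Menger's theorem it
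is also the minimum size of a node set that meets all such paths. This is the
rank function of a matroid, called a \emph{gammoid}. We say that $I$
\emph{spans} a node if adding the node to $I$ does not increase the rank.

\begin{fact}[\cite{Marx09}, see \cite{KW20}]\label{fact:gammoid}
Given a digraph with sources and $\varepsilon>0$, one can assign rational
vectors to the nodes in time polynomial in the input size and
$\log(1/\varepsilon)$ such that, with probability at least $1-\varepsilon$, the
rank of every node set equals the rank of its vectors.
\end{fact}

\subsection{Kernelization}
A \emph{polynomial compression} is a polynomial-time algorithm that maps an
instance with parameter $k$ to an equivalent instance of some fixed problem, of
size $k^{O(1)}$. It is a \emph{polynomial kernel} if the two problems are the
same. In the \emph{randomized} versions used here the size bound always holds,
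no-instances are always mapped to no-instances, and yes-instances are mapped to
yes-instances with probability at least $2/3$. For further background
see~\cite{Cygan15}.

\section{Guards for Single Classes}
\label{sec:guards}

In this section we work with a single property $\cP$. A solution assigns some
of the remaining components to $\cP$, and we want to know in which ways their
union can grow without leaving $\cP$. We first define a structure that gives a
sufficient condition purely in terms of separation. We then construct it for
each kind of property.

A \emph{region} is a pair $(R,X)$ of disjoint vertex sets with $R\in\cP$,
$N(R)\subseteq X$ and $|X|\le k$. A \emph{port system} consists of a set
$B\subseteq V$ and, for each $b\in B$, a partition of the edges between $b$ and
$V\setminus B$ into sets called \emph{ports}. The vertex $b$ is the
\emph{owner} of these ports.

\begin{definition}\label{def:safe}
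Let $(R,X)$ be a region and let $A$ be a set of ports with owners in $R\cup X$.
An \emph{$A$-extension} is a pair $(U,Y)$ of vertex sets such that
\begin{enumerate}
\item $|Y|\le k$, $U\subseteq V\setminus(B\cup Y)$ and $X\subseteq U\cup Y$, and
\item every edge between $U$ and $V\setminus(U\cup Y)$ lies in a port from $A$.
\end{enumerate}
Its \emph{body} is $(R\cup U)\setminus Y$. The set $A$ is \emph{safe} if the
body of every $A$-extension belongs to $\cP$.
\end{definition}

The body $C$ of an $A$-extension satisfies
\begin{equation}\label{eq:body}
N(C)\subseteq Y,\qquad X\setminus Y\subseteq C,\qquad C\cap B\subseteq R.
\end{equation}
The last two inclusions are immediate. For the first, note that
$N(R)\subseteq X\subseteq U\cup Y$, and that a neighbor of $U$ outside
$U\cup Y$ owns a port from $A$ and is not in $X$, so it lies in $R$.

\begin{definition}\label{def:guard}
A set $A$ of ports \emph{covers} a component $K$ of $G[R\setminus B]$ if all
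edges between $K$ and $B$ lie in ports from $A$. A port system
\emph{$r$-guards} the region $(R,X)$ if $|B\cap R|\le r$ and there are safe sets
$A^0,A^1$ of at most $r$ ports each, such that every component of
$G[R\setminus B]$ is covered by $A^0$ or by $A^1$.
\end{definition}

The size of $B$ itself is not restricted. What matters is that the port system
can be computed without knowing the region.

\begin{lemma}\label{lem:obstruction}
For an obstruction property, one can compute in polynomial time a port system
that $r$-guards every region, where $r=O(k^h)$.
\end{lemma}

\begin{proof}
We compute a subfamily $\cO'\subseteq\cO$ with the following invariant: every
set $C$ with $|N(C)|\le k$ that contains a member of $\cO$ also contains a
member of $\cO'$. Start with $\cO'=\cO$ and let $\Delta=h!\,(k+1)^{h-1}$.

Suppose that a vertex $v$ lies in more than $\Delta$ members of $\cO'$. More
than $(h-1)!\,(k+1)^{h-1}$ of them have the same size. Applying
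Fact~\ref{fact:sunflower} to these sets with $v$ removed, we find a sunflower
with $k+2$ members whose core contains $v$. We discard one member $Q$. If
$Q\subseteq C$ and $|N(C)|\le k$, then the core lies in $C$, and one of the
other $k+1$ members avoids $N(C)$. That member is connected and contains $v$,
so it lies in $C$. Hence the invariant is preserved. We repeat this until every
vertex lies in at most $\Delta$ members.

Let $B$ be the union of $\cO'$, and let the edges from each $b\in B$ to
$V\setminus B$ form a single port. Consider a region $(R,X)$. A member of
$\cO'$ that meets $R$ is not contained in $R$, so it meets $X$. Therefore
$|B\cap(R\cup X)|\le hk\Delta$. Let $A^0=A^1$ consist of all ports with owners
in $R\cup X$. This set covers every component of $G[R\setminus B]$.

Let $C$ be the body of an extension. By~\eqref{eq:body}, a member of $\cO'$
inside $C$ would lie inside $R$, which is impossible. Since $|N(C)|\le k$, the
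invariant gives $C\in\cP$.
\qed
\end{proof}

For the other two properties we start from a deletion set for the whole graph.
It may be large, but it should have few vertices in any given region.

\begin{lemma}\label{lem:modulator}
Let $\cP$ be the forest property or the bipartite property. One can compute in
polynomial time a random set $B_0$ with $V\setminus B_0\in\cP$ such that, for
every region $(R,X)$, the expected size of $B_0\cap R$ is at most
$2k(1+\ln n)$.
\end{lemma}

\begin{proof}
Call every cycle \emph{bad} in the forest case, and every odd cycle in the
bipartite case. Compute nonnegative vertex weights $x_v$ of minimum total
weight such that every bad cycle has weight at least $1$. This linear program
can be solved in polynomial time, since a lightest bad cycle can be found by
shortest path computations. For a region $(R,X)$, every bad cycle that meets
$R$ also meets $X$. Setting the weights to $0$ on $R$ and to $1$ on $X$ thus
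preserves feasibility, and optimality gives $\sum_{v\in R}x_v\le k$.

We round as in~\cite{CKR05}. Let $\delta(w,v)$ be the minimum weight of a path
from $w$ to $v$, counting both ends. Choose $\rho\in[0,1/2)$ and an order of
$V$ uniformly and independently. (Only the position of $\rho$ among $2n^2$
rational numbers will matter.) The \emph{center} of $v$ is the first vertex $w$
with $\delta(w,v)-x_v\le\rho$. It exists because $w=v$ qualifies. We put $v$
into $B_0$ if its center $w$ has $\delta(w,v)>\rho$.

Let $u,v\notin B_0$ be adjacent and let $w$ be the center of $u$. Then
$\delta(w,v)-x_v\le\delta(w,u)\le\rho$, so the center of $v$ is not later than
$w$. By symmetry the two centers coincide. Hence every component of $G-B_0$
lies in a ball $\{v:\delta(w,v)\le\rho\}$. Take a shortest path tree of this
ball rooted at $w$. Every other edge inside the ball closes a cycle with the
tree of weight at most $2\rho<1$, and such a cycle is not bad. So the ball
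induces a tree in the forest case and a bipartite graph in the bipartite case.
This shows that $V\setminus B_0\in\cP$.

Now fix $v$ and list the vertices as $w_1,\dots,w_n$ by nondecreasing
$\delta(w_j,v)$. If $v\in B_0$ has center $w_j$, then $\rho$ lies in the
interval $[\delta(w_j,v)-x_v,\delta(w_j,v))$, and $w_j$ precedes
$w_1,\dots,w_{j-1}$ in the random order. This has probability at most $2x_v/j$.
Summing over $j$ and over $v\in R$ gives the bound.
\qed
\end{proof}

\begin{lemma}\label{lem:bipartite}
Let $\cP$ be the bipartite property. Given $B_0$ with $V\setminus B_0\in\cP$,
one can compute in polynomial time a port system that $r$-guards every region
$(R,X)$, where $r=2(|B_0\cap R|+k)$.
\end{lemma}

\begin{proof}
Let $B=B_0$ and fix a proper coloring $\chi$ of $G-B$ with colors in
$\mathbb{Z}_2$. For $b\in B$ and $c\in\mathbb{Z}_2$, the port $(b,c)$ consists
of the edges from $b$ to vertices of color $c$.

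Given a region $(R,X)$, fix a proper coloring $\varphi\colon R\to\mathbb{Z}_2$
of $G[R]$. For $p\in\mathbb{Z}_2$, let $A^p$ contain all ports with owners in
$X$ and all ports $(b,c)$ with $b\in R$ and $\varphi(b)\ne c+p$. On a component
$K$ of $G[R\setminus B]$ we have $\varphi=\chi+p$ for some $p$. Since $\varphi$
is proper, $A^p$ covers $K$.

Let $(U,Y)$ be an $A^p$-extension with body $C$. Color $U$ by $\chi+p$ and
$C\setminus U\subseteq R$ by $\varphi$. An edge between the two parts lies in a
port $(b,c)\in A^p$ with $b\in R$, so its ends have the distinct colors $c+p$
and $\varphi(b)$. Hence $G[C]$ is bipartite and $A^p$ is safe.
\qed
\end{proof}

\begin{lemma}\label{lem:forest}
Let $\cP$ be the forest property. Given $B_0$ with $V\setminus B_0\in\cP$, one
can compute in polynomial time a port system that $r$-guards every region
$(R,X)$, where $r=O(k^2(|B_0\cap R|+k))$.
\end{lemma}

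\begin{proof}
We first compute a spanning subgraph $H$ of $G$ in which the vertices of $B_0$
have degree at most $\Delta=2k(k+3)$. We delete only edges incident with $B_0$
and maintain the following invariant: if $|N(C)|\le k$ and $G[C]$ has a cycle,
then so has $H[C]$. Start with $H=G$, and for each $b\in B_0$ in turn apply
Fact~\ref{fact:gallai} to the current graph $H$.

If we obtain $k+1$ cycles, we delete all edges at $b$ that do not lie on them.
This affects only sets $C$ that contain $b$. For such a set one of the cycles
avoids $N(C)$ and hence lies in $C$, so the invariant is preserved.

Otherwise we obtain a set $S$, and every component of $H-S-b$ has at most one
edge to $b$. Call a component \emph{attached} if it has such an edge. For each
$y\in S$ mark $k+2$ attached components that are adjacent to $y$ in $H$, or all
of them if there are fewer. Delete the edges from $b$ to unmarked components.
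At most $2k+2k(k+2)=\Delta$ edges remain at $b$. Suppose that a cycle inside
$C$ used a deleted edge. It leaves the corresponding component through some
$y\in S$, so $b,y\in C$, and $k+2$ components were marked for $y$. Two of these
avoid $N(C)$ and therefore lie in $C$. Together with $b$ and $y$ they contain a
cycle, and again the invariant is preserved.

\smallskip\noindent\emph{The port system.}
Let $F$ be the forest $G-B_0$, and let $T$ be the set of its vertices that are
adjacent to $B_0$ in $H$. Let $F_T$ be the subforest consisting of $T$ and all
paths of $F$ between vertices of $T$. Let $T'$ be the set of vertices of degree
at least three in $F_T$, and put $B=B_0\cup T\cup T'$.

A component $K$ of $G-B$ is a tree, and all edges of $H$ that leave $K$ end in
$T\cup T'$. There are at most two such edges, since three would give a vertex
of $K$ of degree at least three in $F_T$. If there are exactly two, we call
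them \emph{special}, name them the left and the right edge of $K$, and let
$P_K$ be the path that starts with one, runs through $K$ and ends with the
other. This path lies in $F_T$. Every special edge forms a port of its own. For
each $b\in B$, the remaining edges of $G$ between $b$ and $V\setminus B$ form
one further port.

\smallskip\noindent\emph{The size bounds.}
Fix a region $(R,X)$, and let $A$ be the set of ports that contain an edge with
an end in $R$. Their owners lie in $R\cup X$. Put $\lambda=|T\cap R|+k$. Each
vertex of $T\cap R$ is adjacent in $H$ to $B_0\cap(R\cup X)$, so
$\lambda\le\Delta(|B_0\cap R|+k)+k$.

Let $J$ be the forest formed by the edges of $F_T$ with an end in $R$. Its
vertices lie in $R\cup X$, and those in $R$ have the same degree in $J$ as in
$F_T$. Thus all leaves of $J$ lie in $(T\cap R)\cup X$, and there are at most
$\lambda$ of them. It follows that $J$ has at most $\lambda$ vertices of degree
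at least three and that their degrees sum to at most $3\lambda$. In particular
$|B\cap(R\cup X)|\le|B_0\cap R|+2\lambda$.

A special edge with an end in $R$ belongs to $J$, and its owner lies in
$(T\cap R)\cup X$ or has degree at least three in $J$. There are therefore at
most $5\lambda$ such edges, and $|A|\le|B_0\cap R|+7\lambda$.

\smallskip\noindent\emph{The safe sets.}
Call a component $K$ with special edges \emph{broken} if $P_K$ has an inner
vertex in $X$. Obtain $A^0$ from $A$ by removing the right edges of the broken
components, and $A^1$ by removing their left edges. A component of
$G[R\setminus B]$ lies inside one component $K$ of $G-B$. If $K$ is broken, it
cannot be incident with both special edges of $K$. Hence it is covered by $A^0$
or by $A^1$.

Let $(U,Y)$ be an $A^p$-extension, and suppose that its body $C$ contains a
cycle of $G$. By~\eqref{eq:body} and the invariant, $C$ contains a cycle of
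$H$. This cycle consists of edges inside $B$ and paths $P_K$, and its vertices
in $B$ belong to $R$. Since $G[R]$ is a forest, one of these paths $P_K$ leaves
$R$, and so it has an inner vertex $x\in X$. Then $K$ is broken and $x\in U$.

Follow $P_K$ from $x$ in either direction. The path avoids $Y$ and its ends are
outside $U$, so it leaves $U$ through a port from $A^p$. The only edges of
$P_K$ that lie in ports are the two special ones. Thus both belong to $A^p$, a
contradiction.
\qed
\end{proof}

Lemmas~\ref{lem:obstruction}--\ref{lem:forest} and Markov's inequality give the
statement that we need in the next section.

\begin{corollary}\label{cor:guard}
There are a bound $r=O(k^h+k^3\log n)$ and a randomized polynomial-time
algorithm that, given $G$, $k$ and a property, outputs a port system which
$r$-guards any fixed region with probability at least $1-1/(2d)$.
\end{corollary}

\section{Kernels for Scattered Classes}
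\label{sec:scattered}

The port systems of different classes need not be related in any way. We now
combine them to obtain the kernel, then apply the result to backdoors, and
finally examine the two restrictions that we have made.

\subsection{Deletion to Scattered Classes}

The aim of this subsection is the following theorem.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
For all fixed $d$ and $h$, \SD{} has a randomized polynomial compression. For
all admissible classes $\Pi_1,\dots,\Pi_d$, the problem
\textsc{$(\Pi_1,\dots,\Pi_d)$-Deletion} has a randomized polynomial kernel.
\end{restatable}

The first phase (Lemma~\ref{lem:marking}) maintains a set $D\subseteq V$ of
vertices that may still be deleted. We call a vertex \emph{essential} if $D$
contains a solution and every solution inside $D$ contains this vertex. Any
other vertex can be removed from $D$, and we show how to find one as long as
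$D$ is large. The second phase (Lemma~\ref{lem:summary}) disposes of the graph
outside $D$.

Given $D$ and a port system, we define a digraph as follows. Let $\omega(u)=1$
for $u\in D$ and $\omega(u)=k+1$ otherwise.
\begin{itemize}
\item Each $u\in V\setminus B$ has $\omega(u)$ copies, and copies of adjacent
vertices are joined by arcs in both directions. A vertex of $D\setminus B$ is
identified with its only copy.
\item Each port with owner $b$ has $\omega(b)$ sources. For every edge $bu$ in
the port, each of these sources has arcs to all copies of $u$.
\item Each $u\in D$ has an additional node $u^*$ without outgoing arcs. If
$u\notin B$, then $u^*$ has the same in-neighbors as $u$. If $u\in B$, then
$u^*$ is an isolated source.
\end{itemize}

\begin{lemma}\label{lem:exchange}
Let $X$ be a smallest solution inside $D$, let $(R,X)$ be a region for one of
the properties $\cP_i$, and let $A$ be a safe set of ports for it. Let $I$
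consist of $X\setminus B$ and all sources of the ports in $A$.
\begin{enumerate}
\item If $u\in D$ lies in a component of $G[R\setminus B]$ covered by $A$, then
$I$ spans $u^*$.
\item If $v$ is essential, then $I$ does not span $v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement let $K$ be the component. Consider the set formed by
$u^*$ and the copies of the vertices of $K$. A path from a source to $u^*$
enters this set from a vertex of $N(K)\setminus B\subseteq X\setminus B$ or
from a source of a port in $A$. So every such path meets $I$. Any node set that
meets all paths from the sources to $I$ therefore meets those to $u^*$ as well,
and the rank does not increase.

For the second statement note that $v\in X$. If $v\in B$, then $v^*$ is an
isolated source outside $I$ and we are done. Let $v\notin B$ and suppose that
$I$ spans $v^*$. Then some set of at most $|I|$ nodes meets all paths from the
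sources to $I\cup\{v^*\}$. This set contains the sources of the ports in $A$,
and these have no incoming arcs. Hence there is a set $Q$ of at most
$|X\setminus B|$ nodes that meets all paths from the \emph{other} sources to
$(X\setminus B)\cup\{v^*\}$. Choose $Q$ minimal under inclusion.

The copies of one vertex have the same neighbors, and so do the sources of one
port. By minimality $Q$ contains all or none of them. As $|Q|\le k$, it
contains no copy of a vertex outside $D$ and no source of a port whose owner is
outside $D$. It also contains no node $u^*$ with $u\ne v$. Let $Y$ consist of
$X\cap B$, the vertices in $Q$, and the owners of the ports that have a source
in $Q$. Then
\[
Y\subseteq D\qquad\text{and}\qquad
|Y|\le|X\cap B|+|Q\setminus\{v^*\}|\le|X|.
\]

We claim that $Y$ is a solution. Let $U$ be the union of the components of
$G-B-Y$ that meet $X$, so that $X\subseteq U\cup Y$. An edge from $U$ to
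$V\setminus(U\cup Y)$ ends in $B\setminus Y$. From a source of its port there
is a path through $U$ to $X\setminus B$ that avoids $Q$, so the port belongs to
$A$. Thus $(U,Y)$ is an $A$-extension, and its body $C$ belongs to $\cP_i$.
By~\eqref{eq:body}, every component of $G-Y$ is either contained in $C$ or
disjoint from $C\cup X$. In the first case it belongs to $\cP_i$. In the second
it is a subset of a component of $G-X$. This proves the claim.

If $v^*\in Q$, then $Y$ is smaller than $X$, a contradiction. So $v^*\notin Q$.
Since $v$ is essential, we have $v\in Y$ and hence $v\in Q$. By minimality,
some path from one of the other sources meets $Q$ only in $v$. Follow it up to
the node before $v$ and then step to $v^*$. The resulting path avoids $Q$,
which is again a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:marking}
There is a randomized polynomial-time algorithm that, given an instance of
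\SD{}, outputs a set $Z\subseteq V$ of size $(k+\log n)^{O(1)}$. If the
instance has a solution, then $Z$ contains one with probability at least $2/3$.
\end{lemma}

\begin{proof}
Let $r$ be as in Corollary~\ref{cor:guard}, and put $t=k+(k+1)r+1$ and
$s=k+dr$. We first describe a \emph{trial}, which marks some vertices of the
current set $D$.

For each $i\in\{1,\dots,d\}$, compute a port system for $\cP_i$ by
Corollary~\ref{cor:guard}, and denote its vertex set by $B_i$. Build the
digraph above and represent its gammoid by Fact~\ref{fact:gammoid}, with
$\varepsilon=1/(8d)$. Map the vectors to $\Q^t$ by a matrix whose entries are
chosen independently and uniformly from $\{1,\dots,16dkt\}$. Let $g_i(u)$ be
the image of the vector of $u^*$. The \emph{type} of $u\in D$ is
\[
\tau(u)=\bigotimes_{i=1}^{d}\bigl(g_i(u)\otimes g_i(u)\bigr)\in\Q^{t^{2d}}.
\]
For $j=1,\dots,s$, choose a set $M_j$ of vertices whose types form a basis of
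the span of the types of $D\setminus(M_1\cup\dots\cup M_{j-1})$, taking them
from this remaining set. Mark $M_1\cup\dots\cup M_s$. The trial takes
polynomial time and marks at most $st^{2d}$ vertices.

We claim that with probability at least $1/4$ all essential vertices are
marked. We may assume that $D$ contains a solution. Before the trial, fix a
smallest one, $X$, and distribute the components of $G-X$ into sets
$R_1\in\cP_1,\dots,R_d\in\cP_d$. With probability at least $1/2$, the $i$-th
port system $r$-guards $(R_i,X)$ for every $i$. Suppose that this happens. For
$p\in\{0,1\}$, let $I_i^p$ be the set from Lemma~\ref{lem:exchange} for the
safe set $A^p$ of the $i$-th region. Note that $|I_i^p|<t$.

With probability at least $7/8$ all representations are correct. For an
essential vertex $v$, a basis of $I_i^p$ together with $v^*$ then gives at most
$t$ independent vectors. Their images are independent whenever a certain
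nonzero polynomial of degree at most $t$ in the entries of the random matrix
does not vanish. There are at most $2dk$ triples $(v,i,p)$, so by the
Schwartz--Zippel lemma all these sets stay independent with probability at
least $7/8$. Altogether the three events hold with probability at least $1/4$,
and we assume them from now on.

Let $v$ be essential. For all $i$ and $p$ there is a linear form $f_i^p$ on
$\Q^t$ that vanishes on the image of $I_i^p$ but not on $g_i(v)$. The tensor
product of these forms is a linear form $f$ with
\[
f(\tau(u))=\prod_{i=1}^{d}f_i^0(g_i(u))\,f_i^1(g_i(u)),
\]
and $f(\tau(v))\ne0$. Let $W=X\cup\bigcup_i(B_i\cap R_i)$, so that $v\in W$ and
$|W|\le s$. Every $u\in D\setminus W$ lies in some $R_i\setminus B_i$, in a
component that is covered by one of the two safe sets. By
Lemma~\ref{lem:exchange} the corresponding factor vanishes, so $f(\tau(u))=0$.

If $v$ were unmarked, then one of the $s$ disjoint sets $M_j$ would avoid $W$,
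and $\tau(v)$ would be a linear combination of the types of this set. This
would give $f(\tau(v))=0$. The claim follows.

The algorithm starts with $D=V$. In each round it runs
$L=\lceil4\ln(3n)\rceil$ independent trials. If some vertex of $D$ is marked in
none of them, it removes one such vertex and starts a new round. Otherwise it
outputs $Z=D$, and then $|Z|\le Lst^{2d}$. A round removes an essential vertex
with probability at most $(3/4)^L\le1/(3n)$, and at most $n$ rounds remove a
vertex. So with probability at least $2/3$ no essential vertex is ever removed.
\qed
\end{proof}

\begin{lemma}\label{lem:summary}
Given an instance of \SD{} and $Z\subseteq V$, one can compute in polynomial
time a string of length polynomial in $|Z|+k$ from which it can be decided in
polynomial time, for any $X\subseteq Z$, whether $X$ is a solution.
\end{lemma}

\begin{proof}
Call the components of $G-Z$ \emph{atoms}. If some atom belongs to none of the
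properties, then no subset of $Z$ is a solution, and we record only this.
Otherwise we store $k$, the graph $G[Z]$, and the graph $G_Z$ obtained from
$G[Z]$ by turning the neighborhood of every atom into a clique.

For $X\subseteq Z$, a component of $G-X$ is either a single atom, which needs
no test, or the union $\widehat C$ of a component $C$ of $G_Z-X$ and all atoms
adjacent to $C$. It suffices to store, for each $i$, enough information to
decide from $C$ whether $\widehat C\in\cP_i$.

Call $z\in Z$ \emph{barred} if $K\cup\{z\}\notin\cP_i$ for some atom $K$
adjacent to $z$. We store the barred vertices. If $C$ contains one, then
$\widehat C\notin\cP_i$. Assume now that it does not.

If $\cP_i$ is given by a list $\cO$, we store the distinct nonempty sets
$Q\cap Z$ with $Q\in\cO$. There are at most $(|Z|+1)^h$ of them. No atom in
$\widehat C$ contains a member of $\cO$. A member $Q$ that meets $Z$ lies in
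$\widehat C$ if and only if $Q\cap Z\subseteq C$, because $Q$ is connected and
$X\subseteq Z$.

If $\cP_i$ is the bipartite property, fix a proper $\mathbb{Z}_2$-coloring of
every bipartite atom. For an unbarred vertex $z$ adjacent to an atom $K$, all
neighbors of $z$ in $K$ have the same color $c_K(z)$. We store the equation
$\varphi(z)+\varphi(z')=c_K(z)+c_K(z')$ for any two unbarred neighbors $z,z'$
of an atom $K$, and $\varphi(z)+\varphi(z')=1$ for every edge $zz'$ of $G[Z]$.
There are at most two distinct equations per pair. The graph $G[\widehat C]$ is
bipartite if and only if the equations within $C$ are solvable over
$\mathbb{Z}_2$.

If $\cP_i$ is the forest property, then every atom in $\widehat C$ is a tree
with at most one edge to each vertex of $C$. Contracting these atoms to single
vertices thus does not change whether there is a cycle. For each pair
$z,z'\in Z$ we select two atoms adjacent to both, or all of them if there are
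fewer, and we store the neighborhood of every selected atom. If a cycle of the
contracted graph passes through an unselected atom, then its two neighbors on
the cycle form a $4$-cycle with two selected atoms. So the selected atoms
suffice for the test.
\qed
\end{proof}

The two phases together yield the theorem.

\maintheorem*

\begin{proof}
Compute $Z$ by Lemma~\ref{lem:marking}. It remains to ask whether $Z$ contains
a solution. If $\log n\ge k^2$, then $Z$ has at most
$(\log n)^{O(\sqrt{\log n})}=n^{O(1)}$ subsets of size at most $k$. We test
them all and output a trivial instance. Otherwise $|Z|=k^{O(1)}$, and we output
the string from Lemma~\ref{lem:summary}. This is a compression into a problem
in NP.

By Observation~\ref{obs:admissible}, the compression applies to
\textsc{$(\Pi_1,\dots,\Pi_d)$-Deletion}. The class
$\Pi_1\oplus\dots\oplus\Pi_d$ is closed under induced subgraphs and disjoint
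unions. If it contains all graphs or no nonempty graph, the problem is trivial.
Otherwise it contains infinitely many graphs and misses infinitely many. Vertex
deletion to any such hereditary class is NP-hard, by the theorem of Lewis and
Yannakakis~\cite{LY80}. A polynomial-time reduction therefore turns the
compressed instance into an instance of the original problem of size
$k^{O(1)}$.
\qed
\end{proof}

\subsection{Backdoors into Scattered Classes}

We use the conventions of~\cite{GRS16}. A VCSP instance consists of variables
over a fixed finite domain and of constraints $c$, each with a set $\var(c)$ of
variables and a cost function given by its table. A partial assignment
restricts the cost functions to the unassigned variables and removes no
constraint. A \emph{language} $\Gamma$ is a set of cost functions that includes
all nullary ones, and $\VCSP[\Gamma]$ is the class of instances over $\Gamma$.

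Let $G$ be the graph on the variables in which every set $\var(c)$ forms a
clique. After any assignment to a set $X$, the connected components of the
instance correspond to those of $G-X$. The set $X$ is a \emph{backdoor} into
$\VCSP[\Gamma_1]\oplus\dots\oplus\VCSP[\Gamma_d]$ if, for every assignment to
$X$, every component lies in some $\VCSP[\Gamma_i]$. We call the backdoor
\emph{uniform} if for each component one index $i$ works for all assignments.

\begin{theorem}\label{thm:vcsp}
Let $\Gamma_1,\dots,\Gamma_d$ be languages of arity at most $q$ that are closed
under partial assignments and have polynomial-time membership tests. Deciding
whether an instance has a uniform backdoor of size at most $k$ into
$\VCSP[\Gamma_1]\oplus\dots\oplus\VCSP[\Gamma_d]$ has a randomized polynomial
compression.
\end{theorem}

\begin{proof}
We use a coarser form of the constraint types of~\cite{GRS16}. Call
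$S\subseteq\var(c)$ \emph{$i$-bad} for $c$ if some assignment to
$\var(c)\setminus S$ leaves a cost function outside $\Gamma_i$. The empty set
is not $i$-bad, and every set of $q+1$ variables of $c$ is. Since $\Gamma_i$ is
closed under partial assignments, supersets of $i$-bad sets within $\var(c)$
are $i$-bad.

Let $\cO_i$ list all sets of size at most $q+1$ that are $i$-bad for some
constraint. These sets are cliques of $G$ and can be computed in polynomial
time from the tables. Let $C$ be a component of $G-X$. Every constraint $c$
that meets $C$ has $\var(c)\setminus X=\var(c)\cap C$. Hence $C$ lies in
$\VCSP[\Gamma_i]$ under all assignments to $X$ if and only if no set
$\var(c)\cap C$ is $i$-bad for $c$. This holds if and only if $C$ contains no
member of $\cO_i$. The uniform backdoors of size at most $k$ are thus the
solutions of an instance of \SD{} with $h=q+1$, and Theorem~\ref{thm:main}
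applies.
\qed
\end{proof}

\subsection{The Role of Uniformity and Connectivity}

For $d=1$ every backdoor is uniform. For $d=2$ the distinction already decides
whether compression is possible. Identify a Boolean relation with the cost
function that is $0$ on its tuples and $\infty$ elsewhere. Let $\Gamma_{\min}$
and $\Gamma_{\max}$ consist of the relations of arity at most two that are
closed under coordinatewise minimum (Horn) and maximum (dual Horn),
respectively, together with the nullary cost functions. Both languages are
tractable and satisfy the assumptions of Theorem~\ref{thm:vcsp}.

\begin{theorem}\label{thm:lower}
Deciding whether an instance has a backdoor of size at most $k$ into
$\VCSP[\Gamma_{\min}]\oplus\VCSP[\Gamma_{\max}]$ has no polynomial compression
unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

\begin{proof}
In \textsc{Edge Multicut} we are given a graph and pairs
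$(s_1,t_1),\dots,(s_p,t_p)$ of distinct vertices, and we must separate every
pair by deleting at most $k$ edges. The problem has no polynomial compression
unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{CKPPW14}, and it can be
solved in time $2^{O(k^3)}n^{O(1)}$~\cite{MR14}. Let $m=\lceil\log_2p\rceil$.
If $m>k^3$, this running time is polynomial and we solve the instance.
Otherwise we construct an equivalent backdoor instance with parameter
$k+m\le k+k^3$, which proves the theorem.

Introduce $k+2$ variables for each vertex, called its copies, one variable for
each edge, and selector variables $z_1,\dots,z_m$. Put the full binary relation
on any two copies of a vertex, and on each edge variable together with each
copy of its ends. For each selector add $k+m+1$ full ternary relations, each on
the selector and two new variables. Finally, give every $j\in\{1,\dots,p\}$ its
own code in $\{0,1\}^m$. For any two copies $a,a'$ of $s_j$ and any two copies
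$b,b'$ of $t_j$, add the constraints
\[
(z=\mathrm{code}(j))\Rightarrow(a\vee a')\qquad\text{and}\qquad
(z=\mathrm{code}(j))\Rightarrow(\neg b\vee\neg b'),
\]
where $z=(z_1,\dots,z_m)$. Their tables have $2^{m+2}\le8p$ rows. The relation
$a\vee a'$ lies in $\Gamma_{\max}\setminus\Gamma_{\min}$, and
$\neg b\vee\neg b'$ lies in $\Gamma_{\min}\setminus\Gamma_{\max}$.

Given a multicut, take its edge variables and the selectors. After any
assignment to them, all relations have arity at most two. All are full, except
possibly those on the copies of $s_j$ and of $t_j$ for a single $j$. These two
groups lie in different components, so we have a backdoor.

Conversely, a backdoor of size at most $k+m$ meets every ternary constraint. It
therefore contains all selectors and at most $k$ other variables, and at least
two copies of every vertex remain. Suppose that its edge variables do not
separate $s_j$ from $t_j$. Then an assignment with $z=\mathrm{code}(j)$ leaves
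a component that contains both $a\vee a'$ and $\neg b\vee\neg b'$, a
contradiction.
\qed
\end{proof}

For graphs, the restriction to connected forbidden subgraphs is tied to a
well-known problem. In \textsc{Vertex Multiway Cut} we must separate all pairs
of terminals by deleting at most $k$ nonterminal vertices. Let $2K_3$ be the
disjoint union of two triangles.

\begin{proposition}\label{prop:multiway}
Let $\Pi$ be the class of graphs with no induced $2K_3$. There is a
polynomial-time reduction from \textsc{Vertex Multiway Cut} to
\textsc{$(\Pi)$-Deletion} that preserves $k$.
\end{proposition}

\begin{proof}
Replace every edge by $k+1$ paths of length two. Then replace every terminal by
a clique of $k+3$ vertices, each adjacent to all neighbors of that terminal.
Every triangle has at least two vertices in one of these cliques, so two
triangles at the same clique do not induce $2K_3$. After at most $k$ deletions
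every clique still contains a triangle, and different cliques are not adjacent.
Hence a component has an induced $2K_3$ if and only if it meets two of the
cliques.

A multiway cut is therefore a solution of the new instance. Conversely, a
solution leaves a vertex of every clique and a subdivision vertex of every
edge, so its original nonterminal vertices form a multiway cut.
\qed
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that vertex deletion to a scattered class has a randomized
polynomial kernel for any fixed number of admissible classes. For backdoors
into scattered classes of valued languages, the same method gives a polynomial
compression when each component keeps its language. Such a compression is
unlikely when the language may depend on the assignment.

The question of~\cite{JKMR23} remains open for arbitrary disconnected forbidden
subgraphs. By Proposition~\ref{prop:multiway}, a positive answer would give a
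polynomial kernel for \textsc{Vertex Multiway Cut}. Our bounds also leave room
for improvement: the set $Z$ has size $k^{O(dh)}$, and the second phase and the
final reduction raise the exponent further. Finally, the proof uses a class
only through its guards and its description in Lemma~\ref{lem:summary}. It
would be interesting to construct both for further classes, such as proper
interval graphs or graphs of bounded treewidth, which could then be combined
with all the classes treated here.

\end{document}
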